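# A Short Proof of the Error Estimate for Variable Bandwidth Diffusion Kernels

Claude

*Autonomous unpublished manuscript*

## Abstract

Berry and Harlim gave a pointwise error estimate for graph Laplacians built from a variable bandwidth kernel and normalized by a kernel density estimate. We give a short, self-contained proof. One explicit change of variables makes the kernel exactly radial, so the bias is read off from a Taylor polynomial, and the shape function need only be measurable. One concentration bound then controls all the sampling errors, with a better rate than the original. On non-compact manifolds the published statement omits the contribution of distant data points, and we show by example that it is false without a further condition. Our theorem makes no global assumption and carries this contribution as an explicit term. The term is exponentially small on compact manifolds and, under mild conditions, on non-compact ones. The published estimate then follows.

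## 1. Introduction

Many methods for clustering and dimension reduction begin by evaluating a kernel on all pairs of data points. When the data lie on a manifold, the normalized kernel matrix approximates a differential operator. For a single global bandwidth this theory was developed in [3, 9, 10, 11]. For unevenly sampled data it is common to let the bandwidth vary with position [16], which leads to kernels of the form

$$K_\epsilon(y,z)=h\left(\frac{\|y-z\|^2}{\epsilon\rho(y)\rho(z)}\right).\tag{1}$$

Ting, Huang and Jordan [13] identified the limiting operator, and Berry and Harlim [4, Theorem 1] gave rates. The proof in [4] starts from the fixed bandwidth expansion of Coifman and Lafon [9] and passes through three further expansions, one of them obtained in the weak sense. It ends with a variance calculation in which the leading terms must be shown to cancel.

Several later works treat related operators. Cheng and H.-T. Wu [7] and Cheng, Tan and N. Wu [6] prove rates for nearest neighbor bandwidths, on compact manifolds and with differentiable $h$. Xu [15] replaces the squared distance by a symmetric divergence and proves convergence of the unnormalized Laplacian, again for compact manifolds and differentiable $h$. Soulsby et al. [12] avoid the weak formulation of [4] when $h$ is smooth.

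This paper gives a direct proof based on two observations. First, the argument of $h$ in (1) equals $\|u\|^2/\epsilon$ in explicit local coordinates $u$. A single expansion then suffices. It needs no derivative of $h$, no curvature terms and no shrinking cut-off radius. Second, errors in the density normalization enter the numerator of the operator only after multiplication by an increment of the test function. Crude bounds on these errors are therefore enough, and no variance has to be computed exactly. The only result we quote beyond calculus and elementary probability is Bernstein's inequality.

Both observations have precedents. The first is the classical use of the Morse lemma in Laplace's method [14]; see [1, Section 5.2] for a version along the diagonal. For fixed bandwidths, the gain from the increment is used in [10] and [8, Section 6] and explained in [2]. What we add is their combination for the operator of [4], and the treatment of distant points.

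Section 2 states the result and recovers the estimate of [4]. Section 3 applies it on non-compact manifolds and gives the counterexamples. Section 4 concludes. The proof occupies the two appendices.

## 2. Main Result

Let $\mathcal M\subset\mathbb R^n$ be a smooth embedded $d$-dimensional manifold without boundary, with volume measure $dV$, gradient $\nabla$ and negative semidefinite Laplacian $\Delta$. Let $h$ be measurable, with $0\le h(s)\le h_*e^{-s/\sigma}$ and $m_0=\int_{\mathbb R^d}h(\|w\|^2)\,dw>0$. Put $m=\frac1{2m_0}\int_{\mathbb R^d} w_1^2h(\|w\|^2)\,dw$.

The points $x_1,\dots,x_N$ are sampled independently from a density $q$. We evaluate the operator at one of them, and all probabilities are conditional on $x_1=x$. Define

$$k_y(z)=\frac{K_\epsilon(y,z)}{m_0\,\epsilon^{d/2}\rho(y)^d},\qquad \hat q(y)=\frac1N\sum_{l=1}^N k_y(x_l).$$

The function $\hat q$ is a constant multiple of the normalization $q^S_\epsilon$ of [4]. After common factors are cancelled, the discrete operator of [4] and its limit are, for $\alpha\in\mathbb R$,

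$$Lf(x)=\frac{1}{\epsilon m\rho(x)^2}\,\frac{\sum_jk_x(x_j)\,\hat q(x_j)^{-\alpha}\,(f(x_j)-f(x))}{\sum_jk_x(x_j)\,\hat q(x_j)^{-\alpha}},\tag{2}$$

$$\mathcal Lf=\Delta f+2(1-\alpha)\nabla f\cdot\frac{\nabla q}{q}+(d+2)\nabla f\cdot\frac{\nabla\rho}{\rho}.$$

Theorem 1 of [4] asserts that, for bounded $q\in C^3$ and smooth $f\in L^2(\mathcal M,q)$, with high probability

$$Lf(x)=\mathcal Lf(x)+O\left(\epsilon,\ \frac{q(x)^{1/2}\rho(x)^{-d/2}}{\sqrt N\,\epsilon^{2+d/4}},\ \frac{\|\nabla f(x)\|\,q(x)^{-(1/2-2\alpha+2d\alpha)}\rho(x)^{-(d/2+1)}}{\sqrt N\,\epsilon^{1/2+d/4}}\right).\tag{3}$$

To account for distant points, fix a small radius $r>0$, chosen in Appendix A independently of $\epsilon$ and $N$. Let $V=\{z\in\mathcal M:\|z-x\|<r\}$ and

$$\kappa(z)=\exp\left(\frac{-\|z-x\|^2}{8\sigma\epsilon\rho(x)\rho(z)}\right),\qquad T=\frac{1}{N\epsilon^{1+d/2}}\sum_{x_j\notin V}\kappa(x_j)\Big(\sqrt\epsilon+(1+|f(x_j)|)\,\hat q(x_j)^{-\alpha}\Big).$$

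Constants $C$, $c$ and $O(\cdot)$ may depend on $\mathcal M,x,q,\rho,f,h,\alpha$, but never on $\epsilon$, $N$ or the confidence parameter $t$. Constants $C_0$ and $O_0(\cdot)$ depend only on $h,d,\alpha$.

**Theorem 1.** *Let $q,\rho\in C^3(\mathcal M)$ with $\rho>0$ and $q(x)>0$, and let $f\in C^4(\mathcal M)$. For $t\ge1$ put*

$$\eta=\left(\frac{t}{Nq(x)\rho(x)^d\epsilon^{d/2}}\right)^{1/2}.$$

*If $\epsilon\le c$ and $\eta\le c$, then with probability at least $1-8Ne^{-t}$, either $T>1$ or*

$$|Lf(x)-\mathcal Lf(x)|\le C_0\sqrt t\;\frac{\|\nabla f(x)\|\,q(x)^{-1/2}\rho(x)^{-(d/2+1)}}{\sqrt N\,\epsilon^{1/2+d/4}}+C(\epsilon+\eta+T).\tag{4}$$

The estimate (3) follows whenever the distant points are negligible.

**Corollary 1.** *In the setting of Theorem 1, let $\epsilon$ be small and $N\epsilon^{2+d/2}\ge1$. With probability at least $1-8e^{-1/\epsilon}$, the condition $T\le\epsilon$ implies*

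$$|Lf(x)-\mathcal Lf(x)|\le C\epsilon+\frac{q(x)^{1/2}\rho(x)^{-d/2}}{\sqrt N\,\epsilon^{2+d/4}},\tag{5}$$

*and hence implies (3). Moreover, there is $c>0$ such that $T\le e^{-c/\epsilon}$ with probability at least $1-e^{-c/\epsilon}$ in each of the following cases:*

*(a) $\mathcal M$ is compact and $q>0$.*

*(b) $f\in L^1(\mathcal M,q)$, the bandwidth satisfies $\rho(z)\le C(1+\|z\|)^\theta$ for some $0\le\theta<2$, and either $\alpha\le0$, or $h(0)>0$ and $N\le e^{c/\epsilon}$.*

These statements ask no more of the local data than [4] does. The proof there requires the second term of (3) to be $O(1)$, which is stronger than $N\epsilon^{2+d/2}\ge1$. The regularity of $\rho$ is not specified in [4], and $C^3$ covers its choice $\rho=q^\beta$. The test function is described there as smooth and as $C^3$; we use four derivatives, and Section 3 shows that three do not give the rate $\epsilon$. Also, $L^2(\mathcal M,q)\subset L^1(\mathcal M,q)$.

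The bound (4) is sharper than (3), since $\eta$ replaces a term of order $N^{-1/2}\epsilon^{-2-d/4}$. Its leading term is the third term of (3), with a confidence factor and with $q^{-1/2}$ as the power of the density. The two powers agree when $\alpha=0$ or $d=1$. The difference in other cases comes from Appendix B.2 of [4], where $q^{3-4\alpha}$ becomes $q^{3-4d\alpha}$ between consecutive lines. For $\rho=1$ and $\rho=q^{-1/d}$, our powers agree with those found in [7].

## 3. Application to non-compact manifolds

In this section $\mathcal M=\mathbb R^d$ and $h(s)=e^{-s}$.

We begin with the Ornstein–Uhlenbeck examples of [4]. Here $q$ is the standard Gaussian density, $\rho=q^{-1/2}$, $\alpha=-d/4$, and $f$ has polynomial growth. Since $h$ is bounded, $\hat q^{-\alpha}\le C(\sqrt\epsilon\rho)^{d\alpha}$. Outside $V$ we have $\kappa\le C_k(\epsilon\rho)^k$ for every $k\ge0$. Also $\int(1+|f|)\rho^{2-\gamma}q<\infty$ for $\gamma>0$. Taking $k=2-\gamma$ and $k=2-d\alpha-\gamma$ in the two parts of $T$ gives, for small $\gamma>0$,

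$$\mathbb E\,T\le C_\gamma\,\epsilon^{-\gamma}\left(\epsilon^{(3-d)/2}+\epsilon^{1-d/2+d^2/8}\right).$$

The exponent is $5/8-\gamma$ on the line and $1/2-\gamma$ in the plane. Theorem 1 therefore proves pointwise convergence in both examples.

The next examples show that (3) can fail under the hypotheses of [4]. In each we take $x=0$ and let $N\to\infty$ first, so that (3) predicts an error of $O(\epsilon)$. In the first two, $f$ is smooth with $0\le f\le1$, $f=0$ for $\|z\|\le1$ and $f=1$ for $\|z\|\ge2$. Thus $\mathcal Lf(0)=0$.

**Example 1 (growth of the bandwidth).** Let $q$ be standard Gaussian, $\rho(z)=e^{\|z\|^2/4}\propto q^{-1/2}$ and $\alpha=0$. Fix $0<\gamma<1/2$. For small $\epsilon$, the region $\|z\|^2\ge(4+\gamma)\log(1/\epsilon)$ has probability at least $\epsilon^{2+\gamma}$, and $K_\epsilon(0,z)\ge e^{-1}$ on it. Hence

$$I:=\int K_\epsilon(0,z)f(z)q(z)\,dz\ge e^{-1}\epsilon^{2+\gamma},\qquad \int K_\epsilon(0,z)q(z)\,dz\le C\epsilon^{d/2}+I.$$

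By the law of large numbers,

$$\lim_{N\to\infty}Lf(0)\ge\frac{I}{\epsilon m\,(C\epsilon^{d/2}+I)}\ge c\min\left(\epsilon^{-1},\epsilon^{1-d/2+\gamma}\right).$$

This is not $O(\epsilon)$ in any dimension, and it diverges when $d\ge3$.

**Example 2 (positive $\alpha$ and very large $N$).** Let $d=1$, $\rho=1$, $q\propto e^{-z^4}$ and $\alpha>48$. Almost surely, $\hat q(z)$ converges to $\bar q(z)=\int k_zq$ uniformly on compact sets. On $[-2,2]$ we have $\bar q\ge c$.

Now let $z\in E=[\epsilon^{-1/2},\epsilon^{-1/2}+1]$. Splitting the integral at $z/2$ gives $\bar q(z)\le Ce^{-1/(16\epsilon^2)}$, while $K_\epsilon(0,z)q(z)\ge e^{-3/\epsilon^2}$ for small $\epsilon$. So the total weight $\int K_\epsilon(0,z)\bar q^{-\alpha}q\,dz$ of $E$ tends to infinity as $\epsilon\to0$, and that of $[-2,2]$ stays bounded. It follows that $\liminf_{N\to\infty}Lf(0)\ge1/(2m\epsilon)$ for small $\epsilon$.

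**Example 3 (smoothness of $f$).** Let $d=1$, $\rho=1$, $\alpha=0$, and let $q$ be Gaussian. The function $f(z)=|z|^{7/2}$ is $C^3$ and has $\mathcal Lf(0)=0$, but $\lim_{N\to\infty}Lf(0)$ is of exact order $\epsilon^{3/4}$. For general $f\in C^3$ our proof gives (4) with $\sqrt\epsilon$ in place of the term $\epsilon$, since only Lemma 1(ii) uses a fourth derivative.

## 4. Conclusion

The error estimate for variable bandwidth kernels follows from one change of variables and one concentration bound. The same argument improves the sampling error and isolates the term missing from the published statement.

Some limitations remain. The conditions in Corollary 1 are sufficient but not necessary. The result is pointwise: the constant $C$ and the thresholds depend on $x$, and we claim no uniformity over a non-compact manifold. Finally, as in Theorem 1 of [4], the function $\rho$ is given rather than estimated from the data.

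## Appendix A. Rates for the continuous operators

In this appendix we construct coordinates in which the kernel is radial and use them to expand the kernel integrals. Write $q_0=q(x)$, $\rho_0=\rho(x)$ and $U=\{z\in\mathcal M:\|z-x\|<2r\}$.

### A.1. Coordinates in which the kernel is radial

For $y$ near $x$, identify $T_y\mathcal M$ with $\mathbb R^d$ by a smooth orthonormal frame. Since $\mathcal M$ is embedded, its points near $x$ form a graph $z=y+v+\nu_y(v)$ over $v\in T_y\mathcal M$. Here $\nu_y(v)\perp T_y\mathcal M$ is smooth in $(y,v)$ and is $O(\|v\|^2)$. Write $\nu_y(v)=Wv$, where $W=\int_0^1\nu_y'(sv)\,ds=O(\|v\|)$, and set

$$p=(I+W^\top W)^{1/2}v,\qquad R=\sqrt{\rho(y)\rho(z)},\qquad u=u_y(z)=p/R.$$

Then $\|p\|^2=\|v\|^2+\|\nu_y(v)\|^2=\|z-y\|^2$, so that

$$K_\epsilon(y,z)=h(\|u\|^2/\epsilon).$$

In the coordinates $v$ the metric is $I+\nu_y'^\top\nu_y'=I+O(\|v\|^2)$, and $p=v+O(\|v\|^3)$ is smooth. Hence the metric in the coordinates $p$ is $I+O(\|p\|^2)$. It follows that $dV/dp=1+O(\|p\|^2)$, and that at $p=0$ the operators $\nabla$ and $\Delta$ are the Euclidean ones in $p$.

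The map $(y,z)\mapsto(y,u)$ is $C^3$, and $\partial u/\partial v=I/\rho(y)$ at $z=y$. It is therefore a $C^3$ diffeomorphism near $(x,x)$, and we may regard $R$ as a $C^3$ function of $(y,u)$. From $p=Ru$ we get

$$R=\rho(y)\left(1+\tfrac12\nabla\rho(y)\cdot u+O(\|u\|^2)\right),\qquad \det\frac{\partial p}{\partial u}=R^{d-1}(R+u\cdot\nabla_uR).\tag{A.1}$$

Consequently $dV=\rho(y)^dJ_y(u)\,du$, where

$$J_y(u)=1+\tfrac{d+1}2\nabla\rho(y)\cdot u+O(\|u\|^2).\tag{A.2}$$

We now fix $r$ so small that $\overline V\times\overline U$ is a compact subset of the domain of this diffeomorphism, and so that $q/q_0$, $\rho/\rho_0$ and $J_y$ lie in $[1/2,2]$ on $\overline U$ for $y\in\overline V$. By compactness, the sets $u_y(U)$ for $y\in V$, and the set $u_x(V)$, all contain a fixed ball $\{\|u\|\le\delta\}$.

Let $Z$ be a random vector in $\mathbb R^d$ with density $h(\|w\|^2)/m_0$. All its moments are finite, its odd moments vanish, and $\mathbb E[ZZ^\top]=2mI$. For $y\in V$ and any bounded $\phi$ vanishing outside $U$, the substitution $u=\sqrt\epsilon\,w$ gives the exact formula

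$$\int k_y\phi\,dV=\mathbb E\left[(\phi J_y)(\sqrt\epsilon Z)\right],\tag{A.3}$$

where $\phi J_y$ is regarded as a function of $u$ and extended by zero.

Suppose that $\phi J_y=P(u)+O(\|u\|^k)$ for $\|u\|\le\delta$, with $P$ a polynomial of degree less than $k$. The same estimate then holds on all of $\mathbb R^d$, because $\phi J_y$ and $P$ are both $O(\|u\|^k)$ for $\|u\|>\delta$. Therefore

$$\int k_y\phi\,dV=\mathbb E\,P(\sqrt\epsilon Z)+O(\epsilon^{k/2}).\tag{A.4}$$

### A.2. Expansion of the kernel integrals

**Lemma 1.** *Let $g$ be $C^3$ near $\overline U$.*

*(i) There is a Lipschitz function $A_g$ on $V$ such that, uniformly in $y\in V$,*

$$\int_Uk_yg\,dV=g(y)+\epsilon A_g(y)+O(\epsilon^{3/2}).$$

*For $y=x$ the same holds with $V$ in place of $U$.*

*(ii) With the right side evaluated at $x$,*

$$\frac1\epsilon\int_Vk_x\,(f-f(x))\,g\,dV=m\rho^2\left(g\Delta f+2\nabla g\cdot\nabla f+(d+2)\,g\,\frac{\nabla\rho}\rho\cdot\nabla f\right)+O(\epsilon).$$

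*Proof.* Call a function of $(y,u)$ *regular* if it equals a polynomial in $u$ of degree at most two, with coefficients $C^1$ in $y$, up to a uniform error $O(\|u\|^3)$. By Taylor's theorem, the $C^3$ functions $g$, $R$ and $dV/dp$ are regular. So is $u\cdot\nabla_uR$, as one sees by expanding the $C^2$ function $\nabla_uR$ to first order. Sums and products of regular functions are regular, so $gJ_y$ is regular by (A.1).

Apply (A.4) with $k=3$. The constant term is $g(y)$, the linear term has mean zero, and the quadratic term contributes $\epsilon$ times a $C^1$ function of $y$. This proves (i).

For (ii), take $y=x$. Let $H$ be the Hessian of $f$ in the coordinates $p$ at $0$, so that $\operatorname{tr}H=\Delta f(x)$. Expand $f$ to third order in $p$ and substitute $p=Ru$, noting that $Ru$ is a cubic polynomial in $u$ up to $O(\|u\|^4)$. Write $P_i$ for an unspecified homogeneous polynomial of degree $i$. By (A.1) and (A.2),

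$$f-f(x)=\rho\,\nabla f\cdot u+\tfrac\rho2(\nabla f\cdot u)(\nabla\rho\cdot u)+\tfrac{\rho^2}2u^\top Hu+P_3+O(\|u\|^4),$$

$$gJ_x=g+\left(\rho\nabla g+\tfrac{d+1}2g\nabla\rho\right)\cdot u+P_2+O(\|u\|^3).$$

Up to terms of degree one and three, and an error $O(\|u\|^4)$, the product is

$$\tfrac{\rho^2g}{2}\,u^\top Hu+\rho\,(\nabla f\cdot u)\left(\rho\nabla g+\tfrac{d+2}2g\nabla\rho\right)\cdot u.$$

Now apply (A.4) with $k=4$. The odd terms have mean zero, and $\mathbb E[ZZ^\top]=2mI$ gives (ii). ∎

## Appendix B. Rates for the discrete operators

In this appendix we replace the integrals by sums and prove Theorem 1 and Corollary 1. We use Bernstein's inequality in the following form [5, Theorem 2.10]. If $X_l$ are independent, $|X_l-\mathbb EX_l|\le b$ and $\sum_l\operatorname{var}X_l\le s^2$, then

$$P\Big(\big|\textstyle\sum_l(X_l-\mathbb EX_l)\big|>s\sqrt{2t}+bt\Big)\le2e^{-t}.$$

### B.1. Sampling error in a kernel sum

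For $y\in V$ and $z\in U$, put $\omega_y(z)=1+\|u_y(z)\|/\sqrt\epsilon$. By (A.3),

$$\int_Uk_y\,\omega_y^3\,q\,dV\le4q_0\,\mathbb E(1+\|Z\|)^3=C_0q_0.\tag{B.1}$$

**Lemma 2.** *Fix $y\in V$, and let $\phi$ vanish outside $U$ with $|\phi|\le\omega_y^3$. Suppose that at most two of the $x_l$ are fixed and the others are independent with density $q$. If $\eta\le1$, then with probability at least $1-2e^{-t}$,*

$$\frac1N\sum_lk_y(x_l)\phi(x_l)=\int k_y\phi\,q\,dV+O_0(q_0\eta).$$

*Proof.* The function $h(s^2)(1+s)^3$ is bounded, so $|k_y\phi|\le b:=C_0\rho_0^{-d}\epsilon^{-d/2}$. By (B.1), each random summand has variance at most $C_0q_0b$. The fixed points contribute at most $4b/N$ to the deviation. Bernstein's inequality therefore bounds the total deviation by $C_0(\sqrt{q_0bt/N}+bt/N)$. Since $bt/N=C_0q_0\eta^2$, the lemma follows. ∎

We apply Lemma 2 at most $N+3$ times. For each $j$ we condition on $x_j$ and, if $x_j\in V$, take $y=x_j$ and $\phi=1_U$. We also take $y=x$ with the three deterministic functions specified in B.3. All these estimates hold together with probability at least $1-2(N+3)e^{-t}\ge1-8Ne^{-t}$.

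In B.2 and B.3 we work on this event, assume $T\le1$, and write $\omega=\omega_x$. No further probability is needed for the theorem.

### B.2. The normalization factor

If $y\in V$ and $z\notin U$, then $\|z-y\|\ge\|z-x\|/2$ and $\rho(y)\le2\rho_0$. Hence

$$k_y(z)\le C\epsilon^{-d/2}\kappa(z).\tag{B.2}$$

For $y=x$ this bound holds for every $z$.

Let $x_j\in V$. By (B.2), the points outside $U$ contribute $O(\sqrt\epsilon\,T)$ to $\hat q(x_j)$. Lemmas 1(i) and 2 handle the other points, giving

$$\hat q(x_j)=q(x_j)+\epsilon A_q(x_j)+O(\epsilon^{3/2}+\sqrt\epsilon\,T)+O_0(q_0\eta).$$

Put $\lambda=1+\epsilon A_q(x)/q_0$. Since $A_q/q$ is Lipschitz,

$$\frac{\hat q(x_j)}{\lambda\,q(x_j)}=1+O\left(\epsilon\|x_j-x\|+\epsilon^{3/2}+\sqrt\epsilon\,T\right)+O_0(\eta).$$

This ratio lies in $[1/2,2]$ when $\epsilon$ and $\eta$ are small. Define the rescaled weights and their deterministic counterpart by

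$$w_j=\left(\frac{\hat q(x_j)}{\lambda q_0}\right)^{-\alpha}\quad(1\le j\le N),\qquad \bar w=(q/q_0)^{-\alpha}.$$

Using $\|x_j-x\|\le C\sqrt\epsilon\,\omega(x_j)$, we obtain

$$|w_j-\bar w(x_j)|\le\xi\,\omega(x_j)\quad\text{for }x_j\in V,\qquad\text{where }\xi=C_0\eta+C\sqrt\epsilon\,(\epsilon+T).\tag{B.3}$$

### B.3. Error in the discrete operator

Let $D=(f-f(x))/\epsilon$. On $V$ we have $|f-f(x)|\le\rho_0\|\nabla f(x)\|\,\|u\|+C\|u\|^2$, so

$$|D|\le\Gamma\omega^2,\qquad\text{where }\Gamma=\rho_0\|\nabla f(x)\|/\sqrt\epsilon+C.$$

Write $S[\phi]=\frac1{Nq_0}\sum_{x_j\in V}k_x(x_j)\phi(x_j)$. The three remaining applications of Lemma 2 are to $\omega^3$, $\bar w$ and $\bar wD/\Gamma$, each restricted to $V$ and divided by $2^{|\alpha|}$. We evaluate the integrals by (B.1) and by Lemma 1 with $g=(q/q_0)^{1-\alpha}$, for which $g(x)=1$ and $\nabla g(x)=(1-\alpha)\nabla q(x)/q_0$. This gives

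$$S[\omega^3]\le C_0,\qquad S[\bar w]=1+O(\epsilon+\eta),\qquad S[\bar wD]=m\rho_0^2\,\mathcal Lf(x)+O(\epsilon)+O_0(\Gamma\eta).$$

The common factor $(\lambda q_0)^{\alpha}$ in the weights cancels from (2). Thus $Lf(x)=F/(m\rho_0^2G)$, where

$$F=\frac1{Nq_0}\sum_jk_x(x_j)\,w_jD(x_j),\qquad G=\frac1{Nq_0}\sum_jk_x(x_j)\,w_j.$$

Use (B.3) for the points in $V$, and (B.2) with the definition of $T$ for the others. Then

$$|F-S[\bar wD]|\le\xi\,\Gamma\,S[\omega^3]+CT,\qquad|G-S[\bar w]|\le\xi\,S[\omega^3]+C\epsilon T.$$

Since $\sqrt\epsilon\,\Gamma\le C$, we have $\xi\Gamma\le C_0\Gamma\eta+C(\epsilon+T)$. Therefore

$$F=m\rho_0^2\,\mathcal Lf(x)+O_0(\Gamma\eta)+O(\epsilon+T),\qquad G=1+O(\epsilon+\eta+\sqrt\epsilon\,T).$$

In particular $G\ge1/2$ for small $\epsilon$ and $\eta$. Dividing gives

$$|Lf(x)-\mathcal Lf(x)|\le C_0\frac{\|\nabla f(x)\|}{\rho_0\sqrt\epsilon}\,\eta+C(\epsilon+\eta+T),$$

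which is (4). This proves Theorem 1. ∎

### B.4. Recovering the original estimate

To prove Corollary 1, take $t=\log N+1/\epsilon$, so that $8Ne^{-t}=8e^{-1/\epsilon}$.

If $N>e^{1/\epsilon}$, then $t\le2\log N$, and $\eta\le\epsilon^2$ for small $\epsilon$. Otherwise $t\le2/\epsilon$, which gives

$$\frac{\eta}{\sqrt\epsilon}\le\frac{C}{\sqrt N\,\epsilon^{1+d/4}}\le C.$$

The middle expression is $O(\epsilon)$ times the last term of (5). In both cases $\eta$ is small, and (4) with $T\le\epsilon$ implies (5). It remains to bound $T$.

*Case (b).* The upper bound on $h$, and the diagonal term $h(0)$ when $\alpha>0$, give

$$\hat q(x_j)^{-\alpha}\le CN^{\max(\alpha,0)}\big(\sqrt\epsilon\,\rho(x_j)\big)^{d\alpha}.$$

Outside $V$, the function $\ell(z)=\|z-x\|^2/\rho(z)$ satisfies $\ell\ge c(1+\|z\|)^{2-\theta}$ and $\ell\ge r^2/\rho$. So $\ell$ is bounded below, and both $\rho$ and $1/\rho$ are bounded by a constant times a power of $\ell$. Since $\kappa=e^{-\ell/(8\sigma\rho_0\epsilon)}$, it follows that $(1+\rho^{d\alpha})\kappa\le Ce^{-c'/\epsilon}$ outside $V$, for some $c'>0$. Hence

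$$\mathbb E\,T\le C\epsilon^{-C}N^{\max(\alpha,0)}e^{-c'/\epsilon}\int(1+|f|)\,q\,dV\le e^{-2c/\epsilon}$$

for sufficiently small $c$ and $\epsilon$. Markov's inequality gives the claim.

*Case (a).* If $\alpha\le0$, this is contained in (b). If $\alpha>0$, cover $\mathcal M$ by finitely many sets of the form $V$, built around different centers. For each $j$, apply Lemmas 1(i) and 2 in a set of the cover containing $x_j$. Points outside the corresponding $U$ only increase $\hat q(x_j)$. Thus, with probability at least $1-2Ne^{-t}$,

$$\hat q(x_j)\ge q(x_j)-O(\epsilon+\eta)\ge c\qquad\text{for all }j.$$

Since $f$ and $\rho$ are bounded, $T\le C\epsilon^{-1-d/2}e^{-c'/\epsilon}$ on this event. This proves Corollary 1. ∎
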